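\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}

\title{A martingale proof of the limit theorem for renewal shot noise processes with slowly varying normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Iksanov, Kabluchko and Marynych found the finite-dimensional limit of a renewal shot noise process whose response function $h$ varies regularly with index $-1/2$ and is not square integrable. Their argument rests on a strong approximation and needs a moment of order $r>2$ of the time between shots. We give a short proof in which finite variance suffices. The centered shot noise is written as a martingale plus a mixture of overshoots, and the mixture is bounded in $L^1$. The same decomposition, applied to the square of the test function, identifies the conditional variance of the martingale. The martingale central limit theorem then gives the result.
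\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\xi,\xi_1,\xi_2,\ldots$ be independent and identically distributed positive random variables with mean $\mu$ and variance $\sigma^2$. Put $S_0:=0$ and $S_k:=\xi_1+\ldots+\xi_k$ for $k\in\N$. The {\it renewal shot noise process} with a locally bounded measurable response function $h$ on $\R^+:=[0,\infty)$ is
$$Y(t):=\sum_{k\geq 0}h(t-S_k)\1_{\{S_k\leq t\}},\quad t\geq 0.$$
The book \cite{Iksanov:2016} gives an account of these processes and their applications.

When $0<\sigma^2<\infty$ and $h$ is eventually monotone, the fluctuations of $Y$ are governed by
$$m(t):=\int_0^t h^2(y)\,\dd y.$$
If $m$ is bounded then, under mild further conditions, $Y(t)$ converges in distribution with no normalization, possibly after centering; see \cite{IMM:2014}. If $h$ varies regularly with index $\beta>-1/2$, then $(Y(ut))_{u>0}$, centered and divided by $\sqrt{m(t)}$, has a fractionally integrated Brownian motion as its limit; see \cite{Iksanov:2013} for nondecreasing and \cite{IMM:2014} for nonincreasing $h$.

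The boundary case, in which $\beta=-1/2$ and $m$ is unbounded, was settled by Iksanov, Kabluchko and Marynych \cite{IKM:2016} under the assumption that $\E\xi^r<\infty$ for some $r>2$. They smooth $h$ with the help of a Tauberian theorem, pass to a stationary renewal process and reverse time, make blocks of that process independent by a coupling, and finally replace each block with a Brownian motion by strong approximation. We are not aware of another proof. The purpose of this note is to give one that needs none of these constructions and no moment beyond the second.

The limit is the process $X(u):=B(1-u)+D(u)$, $u\in[0,1]$. Here $B$ is a standard Brownian motion, and the $D(u)$ are centered normal variables of variance $u$, independent of each other and of $B$. Thus $X$ is centered Gaussian with
\begin{equation}\label{cov}
\E X^2(u)=1,\qquad \E X(u)X(v)=1-v\quad\text{for } u<v.
\end{equation}
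We write $\stackrel{\rm f.d.}{\to}$ for weak convergence of finite-dimensional distributions.

\begin{Theorem}\label{main}
Assume that $0<\sigma^2<\infty$. Let $h:\R^+\to\R$ be right-continuous, locally bounded and eventually nonincreasing, with
\begin{equation}\label{reg}
h(t)\sim t^{-1/2}\ell(t)\quad\text{and}\quad m(t)\to\infty,\quad t\to\infty,
\end{equation}
where $\ell$ is slowly varying at $\infty$. Let $g:\R^+\times[0,1]\to\R^+$ be nondecreasing in its second argument and such that
\begin{equation}\label{choice}
\lim_{t\to\infty}\frac{m(g(t,u))}{m(t)}=u,\quad u\in[0,1].
\end{equation}
Then, as $t\to\infty$,
\begin{equation}\label{claim}
\bigg(\frac{Y(t+g(t,u))-\mu^{-1}\int_0^{t+g(t,u)}h(y)\,\dd y}{\sqrt{\sigma^2\mu^{-3}m(t)}}\bigg)_{u\in[0,1]}~\stackrel{\rm f.d.}{\to}~(X(u))_{u\in[0,1]}.
\end{equation}
\end{Theorem}

\begin{Rem}
This is Theorem 1.1 of \cite{IKM:2016} with the assumption $\E\xi^r<\infty$ weakened to $\E\xi^2<\infty$. The condition $\sigma^2>0$ is implicit there, because one divides by $\sigma$. The law of $\xi$ may be arithmetic. Examples of $g$ are given in \cite{IKM:2016}; the simplest is $g(t,u)=t^u$ for constant $\ell$.
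\end{Rem}

\begin{Rem}
The first relation in \eqref{reg} is used only to ensure that $h$ is eventually positive and that $m$ is slowly varying, so it may be replaced by these two properties. This covers, for instance, the function equal to $1$ on $[0,1)$ and to $2^{-k}$ on $[4^k,4^{k+1})$, $k\geq 0$, which is not regularly varying.
\end{Rem}

The idea of the proof is that $\sum_k f(S_k)\xi_{k+1}$ is a Riemann sum for $\int_0^\infty f(y)\,\dd y$. Its mean absolute error is at most a constant times the total variation of $f$, however long the support of $f$ is. Up to this error, $\mu\sum_k f(S_k)-\int_0^\infty f(y)\,\dd y$ equals the martingale sum $\sum_k f(S_k)(\mu-\xi_{k+1})$. For monotone $h$, the functions $f$ that arise from \eqref{claim} have total variation $O(m(t)^{-1/2})$, so the error disappears in the limit.

For $f=\1_{[0,x]}$ this decomposition is the pathwise form of Wald's identity. Daley and Miyazawa \cite[Theorem 2.1]{DM:2019} formulated it as a semimartingale representation of the renewal counting process, and Lemma \ref{decomposition} below is an integrated version of their formula. Martingale limit theory was applied to shot noise with {\it random} responses in \cite{IMM:2017}. There it handles the deviations of the responses from their mean, a term which vanishes in our setting. From \cite{IKM:2016} we borrow the preliminary passage to monotone $h$ and the statement of Lemma \ref{covariance}, both of which are proved below.

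Section \ref{tech} contains three classical facts and two lemmas, and Section \ref{proo} the proof of Theorem \ref{main}. Limits are taken as $t\to\infty$ unless we say otherwise.

\section{Technical background}\label{tech}

From now on $0<\sigma^2<\infty$. Put $\cF_k:=\sigma(\xi_1,\ldots,\xi_k)$, with $\cF_0$ trivial, and $N(x):=\#\{k\geq 0: S_k\leq x\}$ for $x\geq 0$. Recall that $\E N(x)<\infty$ and that $S_{N(x)}$ is the first point of the walk to exceed $x$. We use the following results.

\smallskip
\noindent{\sc Lorden's inequality} \cite[Theorem 1]{Lorden:1970}. For all $x\geq 0$,
\begin{equation}\label{lorden}
\E(S_{N(x)}-x)\leq c:=\E\xi^2/\mu.
\end{equation}

\noindent{\sc Karamata's theorem} \cite[Proposition 1.5.9a]{BGT:1989}. If a locally integrable function on $\R^+$ varies regularly with index $-1$, then its integral over $[0,t]$ varies slowly in $t$. In particular, $m$ is slowly varying under \eqref{reg}.

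\smallskip
\noindent{\sc Martingale central limit theorem} \cite[Theorem 35.12]{Billingsley:1995}. For each $t$, let $(\eta_{t,k})_{k\geq 1}$ be martingale differences with respect to $(\cF_k)$ such that $\sum_k\E\eta_{t,k}^2<\infty$. Suppose that $\sum_k\E(\eta_{t,k}^2\,|\,\cF_{k-1})$ converges in probability to a constant $b>0$, and that $\sum_k\E\eta_{t,k}^2\1_{\{|\eta_{t,k}|\geq\varepsilon\}}\to 0$ for each $\varepsilon>0$. Then $\sum_k\eta_{t,k}$ converges in distribution to the normal law $\mathcal{N}(0,b)$.

\smallskip
Let $\cV$ be the vector space of left-continuous functions $f:\R^+\to\R$ with bounded support and finite total variation $V(f)$. Every $f\in\cV$ is eventually zero, whence
\begin{equation}\label{square}
\sup|f|\leq V(f),\qquad f^2\in\cV,\qquad V(f^2)\leq 2V(f)^2.
\end{equation}
For $f\in\cV$ set
$$\Sigma(f):=\sum_{k\geq 0}f(S_k),\qquad M(f):=\sum_{k\geq 0}f(S_k)(\mu-\xi_{k+1}).$$
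Both sums have a.s.\ finitely many nonzero terms.

\begin{Lemma}\label{decomposition}
For each $f\in\cV$,
\begin{equation}\label{dec}
\mu\Sigma(f)-\int_0^\infty f(y)\,\dd y=M(f)+R(f),
\end{equation}
where $\E M(f)=0$, $\E M(f)^2=\sigma^2\E\Sigma(f^2)<\infty$ and $\E|R(f)|\leq cV(f)$.
\end{Lemma}

\begin{proof}
Since $\xi_{k+1}$ is independent of $\cF_k$, the terms of $M(f)$ are martingale differences. Their variances add up to $\sigma^2\E\Sigma(f^2)$, which is finite because $f$ is bounded, has bounded support, and $\E N(x)<\infty$ for all $x$. This proves the claims about $M(f)$.

Write $f(y)=\nu([y,\infty))$, where $\nu$ is a signed measure on $\R^+$ with bounded support and $|\nu|(\R^+)=V(f)$. As $\sum_{k\geq 0}\xi_{k+1}\1_{\{S_k\leq x\}}=S_{N(x)}$, Fubini's theorem shows that the remainder in \eqref{dec} is
$$R(f)=\sum_{k\geq 0}f(S_k)\xi_{k+1}-\int_0^\infty f(y)\,\dd y=\int_{\R^+}(S_{N(x)}-x)\,\nu(\dd x).$$
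The integrand on the right is positive, and \eqref{lorden} gives $\E|R(f)|\leq cV(f)$.
\end{proof}

The second lemma is deterministic and corresponds to Lemma 2.4 in \cite{IKM:2016}. We abbreviate $g_u:=g(t,u)$ and $t_u:=t+g_u$, and write $x\vee y$ for $\max(x,y)$.

\begin{Lemma}\label{covariance}
In the setting of Theorem \ref{main}, suppose that $h$ is positive and nonincreasing on all of $\R^+$. Then, for $0\leq u\leq v\leq 1$,
$$\frac{1}{m(t)}\int_0^{t_u}h(t_u-y)h(t_v-y)\,\dd y~\to~\E X(u)X(v).$$
\end{Lemma}

\begin{proof}
For $x,y\geq 0$ we have $m((x+y)/2)\leq m(x)\vee m(y)\leq m(x+y)$. Slow variation of $m$ therefore gives
\begin{equation}\label{max}
m(x+y)\sim m(x)\vee m(y),\quad x+y\to\infty.
\end{equation}
Together with \eqref{choice} this yields $m(t_u)\sim m(t)$ for every $u\in[0,1]$, which is the claim for $u=v$.

Let $u<v$ and $\delta:=g_v-g_u\geq 0$. By \eqref{choice}, $g_v\to\infty$, so \eqref{max} gives $m(g_u)\vee m(\delta)\sim m(g_v)\sim vm(t)$. Since $m(g_u)/m(t)\to u<v$, it follows that $m(\delta)\sim vm(t)$, and in particular $\delta\to\infty$. The integral in the lemma equals
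$$\int_0^{t_u}h(x)h(x+\delta)\,\dd x=m(t_v)-m(\delta)+J,$$
where $J:=\int_0^{t_u}(h(x)-h(x+\delta))h(x+\delta)\,\dd x$. By monotonicity of $h$ and the Cauchy--Schwarz inequality,
$$0\leq J\leq h(\delta)\int_0^{t_u}(h(x)-h(x+\delta))\,\dd x\leq h(\delta)\int_0^\delta h(x)\,\dd x\leq\sqrt{\delta h^2(\delta)m(\delta)}.$$
Finally, $\delta h^2(\delta)\leq 2(m(\delta)-m(\delta/2))=o(m(\delta))$. Hence $J=o(m(t))$, and the limit is $1-v$, in agreement with \eqref{cov}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proo}

\noindent{\sc Step 1} (Reduction to monotone $h$). Choose $a>0$ such that $h$ is positive and nonincreasing on $[a,\infty)$, and replace $h(x)$ with $h(x\vee a)$. This alters $h$ only on $[0,a)$, and there by at most some constant $C$. For $s\geq a$, the variable $Y(s)$ changes by at most $C\,\Sigma(\1_{(s-a,\,s]})$, whose mean does not exceed $C(a+2c)/\mu$ by Lemma \ref{decomposition}. The centering and the function $m$ change by bounded amounts. Since $m(t)\to\infty$, neither the assumptions nor the conclusion of the theorem are affected. We may thus assume that $h$ is positive and nonincreasing on $\R^+$.

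\medskip
\noindent{\sc Step 2} (Reduction to a martingale). Fix $u_1,\ldots,u_n\in[0,1]$ and $\alpha_1,\ldots,\alpha_n\in\R$. Let $L_t$ be the linear combination, with coefficients $\alpha_i$, of the values at $u_i$ of the process on the left of \eqref{claim}. By the Cram\'er--Wold device it is enough to show that $L_t$ converges in distribution to $\mathcal{N}(0,w)$, where $w:=\Var\sum_i\alpha_iX(u_i)$.

For $s\geq 0$ let $\varphi_s(y):=h(s-y)$ if $0\leq y\leq s$ and $\varphi_s(y):=0$ if $y>s$, so that $Y(s)=\Sigma(\varphi_s)$. The function $\varphi_s$ is left-continuous, because $h$ is right-continuous. It is nondecreasing on $[0,s]$ with values in $(0,h(0)]$, so $\varphi_s\in\cV$ and $V(\varphi_s)\leq 2h(0)$. Put
$$f_t:=\frac{1}{\sqrt{m(t)}}\sum_{i=1}^n\alpha_i\varphi_{t_{u_i}}\in\cV.$$
Then
\begin{equation}\label{two}
V(f_t)\to 0\quad\text{and}\quad\int_0^\infty f_t^2(y)\,\dd y\to w.
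\end{equation}
The first relation holds because $m(t)\to\infty$. The second follows from Lemma \ref{covariance} on expanding the square. By Lemma \ref{decomposition},
$$\frac{\sigma}{\sqrt{\mu}}\,L_t=\mu\Sigma(f_t)-\int_0^\infty f_t(y)\,\dd y=M(f_t)+R(f_t),$$
and $\E|R(f_t)|\leq cV(f_t)\to 0$. It remains to prove that
\begin{equation}\label{goal}
M(f_t)~\stackrel{\rm d}{\to}~\mathcal{N}(0,\sigma^2w/\mu).
\end{equation}

\noindent{\sc Step 3} (Convergence of the martingale). We have $M(f_t)=\sum_{k\geq 1}\eta_{t,k}$ with $\eta_{t,k}:=f_t(S_{k-1})(\mu-\xi_k)$, and
$$\sum_{k\geq 1}\E(\eta_{t,k}^2\,|\,\cF_{k-1})=\sigma^2Q_t,\quad\text{where } Q_t:=\Sigma(f_t^2).$$
Apply Lemma \ref{decomposition} once more, this time to $f_t^2$:
$$\mu Q_t=\int_0^\infty f_t^2(y)\,\dd y+M(f_t^2)+R(f_t^2).$$
By \eqref{square} and \eqref{two}, $\E|R(f_t^2)|\leq 2cV(f_t)^2\to 0$. Taking expectations gives $\E Q_t\to w/\mu$, and consequently
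$$\E M(f_t^2)^2=\sigma^2\E\Sigma(f_t^4)\leq\sigma^2V(f_t)^2\,\E Q_t\to 0.$$
Hence $Q_t\to w/\mu$ in probability. The Lindeberg condition holds as well. Indeed, $|f_t|\leq V(f_t)$ and $\xi_k$ is independent of $S_{k-1}$, so for each $\varepsilon>0$
$$\sum_{k\geq 1}\E\eta_{t,k}^2\1_{\{|\eta_{t,k}|\geq\varepsilon\}}\leq\E Q_t\cdot\E\big[(\xi-\mu)^2\1_{\{V(f_t)|\xi-\mu|\geq\varepsilon\}}\big]\to 0$$
by dominated convergence. If $w>0$, the martingale central limit theorem now gives \eqref{goal}. If $w=0$, then \eqref{goal} follows from $\E M(f_t)^2=\sigma^2\E Q_t\to 0$. This proves Theorem \ref{main}.\qed

\end{document}
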